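\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Op}{\mathsf{O}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{The Sharp Rate of Approximate Optimality in a Class of Bandit Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A decision-maker chooses repeatedly among finitely many gambles with known distributions, and cares about both the average payoff and its fluctuations. Chen, Epstein and Zhang showed that her optimal value converges as the horizon $n$ grows, to a limit determined by means and variances. This paper finds the rate of convergence. For Lipschitz utility and finite third moments the error is $O(\sqrt{(\log n)/n})$, and a pair of two-outcome gambles attains this order. Means and variances are arbitrary, and riskless gambles are allowed. The previous bounds were $n^{-1/6}$ in general, and $(\log n)/\sqrt n$ for equal means and positive variances. With moments of order $2+\beta<3$ the error is $O(n^{-\beta/2})$, and this exponent is also sharp.
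\end{abstract}

\section{Introduction}

A decision-maker (DM) faces $K$ arms, or gambles, whose payoff distributions she knows. She plays one arm at each of $n$ stages, and may let her choice depend on the history. Her utility depends on the average payoff and on the normalized sum of the deviations of payoffs from their conditional means. The resulting dynamic program can rarely be solved. Chen, Epstein and Zhang (2022), henceforth CEZ, who introduced the model, therefore pass to long horizons. Their Theorem 1 says that the optimal value $V_n$ has a limit $V$, and that $V$ depends only on the extreme mean-variance pairs among the arms. It does not say how far $V_n$ is from $V$.

That distance measures what the long-horizon approximation leaves out. It bounds the effect of skewness and higher moments on the value. It also bounds the cost of discarding non-extreme arms, and the cost of specializing in one arm when the limit problem recommends doing so.

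We determine its order. If utility is Lipschitz and payoffs have third moments, then
\[
|V_n-V|\le C\sqrt{\frac{\log n}{n}}
\]
(Theorem \ref{thm-rate}), and no smaller order is valid (Theorem \ref{thm-sharp}). Utility need not be smooth, monotone or concave. Arms may differ in both mean and variance, and may be discrete or riskless.

For a single arm the classical error is $O(n^{-1/2})$, so the factor $\sqrt{\log n}$ is due to sequential choice. By switching between arms that are skewed in opposite directions, DM can collect a gain on each of about $\log n$ time scales. Bounded marginal utility limits the sum of the squares of these gains, which explains the square root.

After a review of the literature, Section \ref{sec-model} gives the model and the results. All proofs are in the Appendix.

\subsection{Related literature}

The limit theorem of CEZ belongs to the family of nonlinear central limit theorems (CLTs) begun by Peng; see Peng (2019). Rates for Peng's CLT were first obtained by Song (2020) and Fang et al.\ (2019). For Lipschitz test functions and third moments, Krylov (2020) proved the rate $n^{-1/6}$ when all means are zero. Huang and Liang (2019) obtained $n^{-1/6}$ when means and variances both vary. Theirs is the best rate known to us for the general model studied here. Recently Song (2026) proved the rate $(\log n)/\sqrt n$ when all means are zero and variances are bounded away from zero. He left open whether the logarithmic factor is optimal.

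For finitely many arms, Theorem \ref{thm-rate} removes both of Song's restrictions and lowers the power of the logarithm to $1/2$. The example in Theorem \ref{thm-sharp}(i) satisfies his hypotheses, so the logarithm cannot be removed from his theorem altogether. Krylov, Huang and Liang, and Song allow infinite families of distributions, which we do not treat. For the related martingale CLT, R\"ollin (2018) gives Wasserstein bounds of order $(\log n)/\sqrt n$.

Our proof starts from two ideas in Krylov (2020): a smoothed value function is still a supersolution of its Bellman equation, and the two problems being compared can exchange roles. Krylov's and Song's arguments then rely on pointwise bounds for derivatives. We bound derivatives only on average along an optimal path. The lower bound uses a Riesz product in the manner of Salem and Zygmund (1947).

\section{The Model\label{sec-model}}

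\subsection{Preliminaries}

The setting is that of CEZ. Arm $k\in\{1,\dots,K\}$ has payoff $X_k$, with mean $\mu_k$ and variance $\sigma_k^2\ge0$. Payoffs are independent across arms and stages. Let $\mathcal A=\{(\mu_k,\sigma_k^2):1\le k\le K\}$, and let $\mathcal A^{ext}$ be the set of extreme points of its convex hull. We assume that, for some $\beta\in(0,1]$,
\begin{equation}
E|X_k|^{2+\beta}<\infty,\qquad 1\le k\le K. \label{moment}
\end{equation}
A \emph{strategy} $\theta$ selects the arm $\theta_i$ for stage $i$ as a function of earlier choices and payoffs. It yields the payoff $Z_i^\theta$, whose conditional mean is $\mu_{\theta_i}$.

\subsection{Utility}

At horizon $n$, strategies are ranked by
\[
U_n(\theta)=E\,u\Big(\frac1n\sum_{i=1}^nZ_i^\theta,\ \frac1{\sqrt n}\sum_{i=1}^n(Z_i^\theta-\mu_{\theta_i})\Big).
\]
A rate requires some modulus of continuity for the index $u$. We assume that
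\begin{equation}
|u(x,y)-u(x',y')|\le L\,(|x-x'|+|y-y'|). \label{lip}
\end{equation}

\subsection{Optimization and the rate of convergence of values}

Define
\[
V_n=\sup_\theta U_n(\theta),\qquad
V=\sup_aE\,u\Big(\int_0^1\mu_{a_t}\,dt,\ \int_0^1\sigma_{a_t}\,dB_t\Big).
\]
Here $B$ is a standard Brownian motion, and the control $a$ ranges over the progressively measurable processes with values in $\{1,\dots,K\}$. Put
\[
\varepsilon_n=n^{-\beta/2}\ \text{ if }\beta<1,\qquad \varepsilon_n=\sqrt{(\log n)/n}\ \text{ if }\beta=1.
\]

\begin{theorem}\label{thm-rate}
Assume (\ref{moment}) and (\ref{lip}). The following hold for all $n\ge3$, with constants $C$ that depend only on $\beta$ and on the payoff distributions involved.
\begin{description}
\item[(i) Rate of convergence:] $|V_n-V|\le CL\varepsilon_n$.
\item[(ii) Extreme means and variances nearly suffice:] If another finite set of arms satisfies (\ref{moment}) and has the same $\mathcal A^{ext}$, then its value $V_n'$ satisfies $|V_n-V_n'|\le CL\varepsilon_n$.
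\end{description}
\end{theorem}

Part (ii) applies in particular when the second set is obtained by deleting the non-extreme arms. The next theorem shows that the rates are sharp.

\begin{theorem}\label{thm-sharp}
\begin{description}
\item[(i)] Let $\xi$ equal $2$ with probability $1/5$ and $-1/2$ with probability $4/5$. Take the two arms $X_1=\mu_1+\xi$ and $X_2=\mu_2-\xi$. There is $c>0$ such that, for every large $n$, some bounded $u$ with $L=1$ gives
\[
V_n-V\ge c\sqrt{(\log n)/n}.
\]
Moreover, for every positive sequence $\eta_n=o(\sqrt{(\log n)/n})$, there is a single bounded Lipschitz $u$ with $\limsup_n(V_n-V)/\eta_n=\infty$.
\item[(ii)] If $\beta<\beta'<1$, then there is a single arm satisfying (\ref{moment}) for which $u(x,y)=\cos y$ gives $V_n-V\ge cn^{-\beta'/2}$ for some $c>0$ and all large $n$.
\end{description}
\end{theorem}

The idea behind Theorem \ref{thm-rate} is as follows. The \emph{regret} of an arm at a given state is the value lost by playing it once there. Suppose DM follows an optimal plan, but her position is displaced by a distance $\rho$. Since utility is Lipschitz, her expected total regret is at most of order $\rho$. On the other hand, replacing an arm by another with the same mean and variance changes her continuation value, apart from a terminal term, by a weighted sum of regrets at displaced positions. These two facts give the case $\beta<1$, and the rate $(\log n)/\sqrt n$ for $\beta=1$. The remaining improvement comes from the fact that the marginal values of $y$ and of time are nearly martingales along an optimal path.

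\medskip
\noindent\textbf{Remark}: The constant cannot depend only on an upper bound for third moments. Adapting an example proposed by Krylov (2020), let one arm pay $\pm n^{1/3}$ with probability $1/(2n)$ each, and $0$ otherwise. Its third absolute moment is $1$. For $u=n^{-1/6}\cos(2\pi n^{1/6}y)/(2\pi)$ we have $V_n-V=n^{-1/6}(1-e^{-2\pi^2})/(2\pi)$. Here the arm changes with the horizon, whereas in the model it is fixed.

\medskip
\noindent\textbf{Remark}: The mean-semivariance index $u=x-\alpha y^2I_{\{y<0\}}$ of CEZ is not globally Lipschitz. If payoffs are bounded, however, truncating $y$ at a large multiple of $\sqrt{\log n}$ changes $V_n$ and $V$ by $O(1/n)$, by Azuma's inequality and its Brownian analogue. Theorem \ref{thm-rate} then gives $|V_n-V|=O((\log n)/\sqrt n)$.

\subsection{Strategies and the cost of specialization}

Let $\theta^k$ be the strategy that always plays arm $k$. It is \emph{asymptotically optimal} if $U_n(\theta^k)\to V$. CEZ give conditions on risk attitude under which this happens. We can now bound the loss at a finite horizon.

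\begin{corollary}\label{cor}
Assume (\ref{moment}) and (\ref{lip}). If $\theta^k$ is asymptotically optimal, then
\[
0\le V_n-U_n(\theta^k)\le CL\varepsilon_n,\qquad n\ge 3.
\]
For the arms in Theorem \ref{thm-sharp}(i), there is for each large $n$ an index with $L=1$ such that $\theta^1$ and $\theta^2$ are both asymptotically optimal, and each loses at least $c\sqrt{(\log n)/n}$ at horizon $n$.
\end{corollary}

Thus diversification over time can be worthless in the limit and still be worth an unbounded multiple of $n^{-1/2}$ at horizon $n$.

\section{Concluding Comments}

For finitely many arms with third moments, the worst-case error of the mean-variance approximation over Lipschitz utilities has order $\sqrt{(\log n)/n}$. Differences in means and the presence of a riskless arm do not worsen this order. Our constant depends on the number of arms, and we do not determine the optimal power of the logarithm for infinite families. In the setting of Song (2026), that power is now known to lie between $1/2$ and $1$.

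\appendix
\section{Appendix: Proofs}

Fix $n\ge3$ and normalize $L=1$. The letters $C$ and $c$ denote positive constants that depend only on $\beta$ and the payoff distributions. Put
\[
\xi_k=X_k-\mu_k,\qquad \lambda=n^{-1/2},\qquad f(x,y)=\sqrt n\,u(x/n,\,y/\sqrt n).
\]
Let $\ell=n^{(1-\beta)/2}$ if $\beta<1$, and $\ell=\log n$ if $\beta=1$.

A \emph{state} is $z=(s,x,y)$, where the \emph{level} $s\in\{0,\dots,n\}$ counts the stages left. A \emph{shift} is $h=(t,a,b)$ with $t\ge0$ an integer. We write
\[
z+h=(s-t,\,x+a,\,y+b),\qquad |h|=\sqrt t+\lambda|a|+|b|.
\]
The following operators on functions of the state commute:
\begin{gather*}
\partial g=\partial g/\partial y,\qquad Y_bg=g(s,x,y+b),\qquad \Gamma_kg=g(s-1,x+\mu_k,y),\\
P_k=E\,Y_{\xi_k},\qquad A_k=\Gamma_kP_k,\qquad T_b=Y_b-1-b\,\partial-\tfrac12b^2\partial^2.
\end{gather*}

Let $F(s,x,y)$ be the largest expectation of $f\big(x+\sum_{i\le s}\mu_{\theta_i},\,y+\sum_{i\le s}(Z_i^\theta-\mu_{\theta_i})\big)$ over strategies. Then $F=f$ at level $0$, and $F=\max_kA_kF$ at higher levels. The function $f$ is $\lambda$-Lipschitz in $x$ and $1$-Lipschitz in $y$, and a sum of $t$ deviations has second moment at most $Ct$. Hence
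\begin{equation}
|\sqrt n\,V_n-F(n,0,0)|\le C,\qquad |F(z+h)-F(z)|\le C|h|. \label{F}
\end{equation}
The continuous-time counterpart of $F$ is
\[
v(s,x,y)=\sup_aE\,f\Big(x+\int_0^s\mu_{a_t}dt,\ y+\int_0^s\sigma_{a_t}dB_t\Big).
\]
By Brownian scaling, the two integrals may be replaced by $s$ and $\sqrt s$ times the corresponding integrals over $[0,1]$. Therefore, for $s\ge1$,
\begin{equation}
v(n,0,0)=\sqrt n\,V,\qquad |v(z+h)-v(z)|\le Ct/\sqrt s+\lambda|a|+|b|. \label{v}
\end{equation}

\subsection{Proof of Theorem \ref{thm-rate}}

The theorem rests on a comparison of two sets of arms. Primes refer to the second set.

\begin{proposition}[CLT]\label{clt}
Let $X_k$ and $X_k'$ satisfy (\ref{moment}) and have the same mean and variance, for $1\le k\le K$.
\begin{description}
\item[(1)] $|F'-F|\le C\ell$ at every state.
\item[(2)] If $\beta=1$, then $|F'(n,0,0)-F(n,0,0)|\le C\sqrt{\log n}$.
\end{description}
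\end{proposition}

We use four lemmas. The first connects discrete and continuous time, by the familiar device of giving each arm its own stack of rewards.

\begin{lemma}\label{normal}
If every $\xi_k$ is normal (possibly zero), then $|F-v|\le C$.
\end{lemma}

\noindent\textbf{Proof:} Controls that are constant on unit intervals reproduce all strategies, so $F\le v$. For the converse, it suffices to consider a control that is constant on the intervals of a grid of mesh $1/N$, since such controls are dense (Krylov 1980, Ch.~3). Give each arm an i.i.d.\ stack of Brownian segments of duration $1/N$. Run the control by drawing each segment from the stack of the arm in use. Divide each stack into consecutive packets of $N$ segments. The control opens at most $s+K$ packets.

Now let a player with $s+K$ stages play arm $k$ whenever the control opens a packet of stack $k$. Her deviation is $\sigma_k$ times the total increment of the packet. She spends any remaining stages on new packets of arm $1$. Each packet is independent of those opened earlier. By backward induction, her expected value of $f$ is at most $F(s+K,x,y)\le F(s,x,y)+C$, with $F$ extended by the same recursion. Her final position differs from that of the control by $KN$ unused segments, and so by at most $C$ in mean square. \done

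Next we smooth $F$. Fix Schwartz functions $\phi$ and $\psi$ on $\mathbb R$. The first is a probability density whose Fourier transform is supported in $[-1,1]$. The second has $\hat\psi=1$ on $[-1,1]$ and $\hat\psi=0$ outside $[-2,2]$. Let
\[
\Lambda=\Lambda_0\sqrt{\log n},\qquad \rho_t=\Lambda+\sqrt t,
\]
where $\Lambda_0\ge1$ is a sufficiently large constant. Define
\[
w=\int Y_{\Lambda b}F\,\phi(b)\,db,\qquad r_k=w-A_kw,\qquad e_k=(A_k'-A_k)w.
\]
Then $|w-F|\le C\Lambda$, and $w$ satisfies the second bound in (\ref{F}). The regret $r_k$ is nonnegative. The replacement error $e_k$ is bounded, and it vanishes if $\sigma_k=0$. Since means and variances agree,
\begin{equation}
e_k=\Gamma_k\big(E\,T_{\xi_k'}-E\,T_{\xi_k}\big)w. \label{e}
\end{equation}
At levels $s\ge\tau'\ge\tau$, telescoping gives
\begin{equation}
A_k^\tau w=\sum_{\tau\le t<\tau'}A_k^tr_k+A_k^{\tau'}w. \label{duh}
\end{equation}
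Let $\Psi=\int Y_{\Lambda b}\,\psi(b)\,db$. Then $\Psi g=g$ for $g=w$, and for every $g$ obtained from $w$ by our operators. All operator identities below are asserted on such functions.

We write $\Op_\rho$ for any operator $g\mapsto\int g(\cdot+h)\,\nu(dh)$ whose signed measure $\nu$ satisfies
\[
\int(1+|h|/\rho)\,|\nu|(dh)\le C.
\]
A product of two such operators is again $\Op_\rho$, and $\rho$ may always be increased. For $1\le t\le n$, both $\Gamma_k^t$ and $P_k^t$ are $\Op_{\sqrt t}$. By (\ref{F}),
\begin{equation}
|\Op_\rho w|\le C\rho\quad\text{if $\nu$ has total mass zero.} \label{zero}
\end{equation}

\begin{lemma}\label{kernel}
Let $\sigma_k>0$ and $t\ge0$. With constants independent of $\Lambda_0$,
\begin{description}
\item[(1)] $\partial^pP_k^t=\rho_t^{-p}\,\Op_{\rho_t}$ for $0\le p\le4$;
\item[(2)] $(Y_b-1)\partial^pP_k^t=|b|\rho_t^{-p-1}\,\Op_{\rho_t}$ for $0\le p\le3$;
\item[(3)] $T_bP_k^t=\min\{b^2\rho_t^{-2},|b|^3\rho_t^{-3}\}\,\Op_{\rho_t}$.
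\end{description}
The operators on the right shift only $y$. Their measures have mass zero, except in (1) with $p=0$.
\end{lemma}

\noindent\textbf{Proof:} Write $\rho=\rho_t$, and let $\chi$ be the characteristic function of $\xi_k$. If $\Lambda_0$ is large, then $\frac12\le|\chi(\omega)|\le e^{-\sigma_k^2\omega^2/4}$ for $|\omega|\le2/\Lambda$. Also $|\chi'(\omega)|\le\sigma_k^2|\omega|$ and $|\chi''|\le\sigma_k^2$. The kernel $q$ of $\partial^pP_k^t\Psi$ has Fourier transform $\hat q=(i\omega)^p\chi(\omega)^t\hat\psi(\Lambda\omega)$. Hence
\[
|\hat q^{(j)}(\omega)|\le C\rho^{j-p}e^{-c\rho^2\omega^2},\qquad j=0,1,2.
\]
Plancherel's theorem gives $\int(1+b^2/\rho^2)^2|q(b)|^2db\le C\rho^{-2p-1}$. By Cauchy--Schwarz, $\int(1+|b|/\rho)|q(b)|\,db\le C\rho^{-p}$, which is (1).

For $|b|\le\rho$, parts (2) and (3) follow from (1) and Taylor's formula with integral remainder. For $|b|>\rho$, estimate each term separately, using $Y_b=(|b|/\rho)\Op_\rho$. \done

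A \emph{path} is a sequence of states $\zeta_m$, $m_1\le m\le m_2$, with deterministic levels, generated by playing the \emph{primed} arms. That is, an arm $k_m$ is chosen given the history $\mathcal H_m$, and
\[
E[g(\zeta_{m+1})\mid\mathcal H_m]=A'_{k_m}g(\zeta_m).
\]
A shifted path is again a path, as long as its level is nonnegative. The \emph{drift} of an adapted process $M$ is $E[\Delta M_m\mid\mathcal H_m]$, where $\Delta M_m=M_{m+1}-M_m$. Thus $w(\zeta_m)$ has drift $(e_{k_m}-r_{k_m})(\zeta_m)$.

\begin{lemma}\label{drift}
Every path satisfies
\[
E\sum_{m_1\le m<m_2}(r_{k_m}+|e_{k_m}|)(\zeta_m)\le3E\big[w(\zeta_{m_1})-w(\zeta_{m_2})\big]+C\ell.
\]
\end{lemma}

\noindent\textbf{Proof:} For $h=(t,a,b)$, let $\mathcal R(h)$ and $\mathcal E(h)$ be the expected sums of $r_{k_m}(\zeta_m+h)$ and $|e_{k_m}(\zeta_m+h)|$ over $m_1\le m<m_2-t$. If this range is nonempty, then
\begin{equation}
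E\big[w(\zeta_{m_1}+h)-w(\zeta_{m_2-t}+h)\big]\le E\big[w(\zeta_{m_1})-w(\zeta_{m_2})\big]+C_1|h| \label{shift}
\end{equation}
for a constant $C_1$, by (\ref{F}). Summing drifts on both sides, we find that for every $h$,
\[
\mathcal R(h)\le\mathcal R(0)+\mathcal E(0)+\mathcal E(h)+C_1|h|.
\]
Let $\mathcal E^*=\sup_h(\mathcal E(h)-C_1|h|)$, which is finite. Then
\begin{equation}
\mathcal R(h)\le\mathcal R(0)+2\mathcal E^*+2C_1|h|. \label{Rh}
\end{equation}

Now consider a state $l\ge1$ levels above that of $\zeta_{m_2}$. By (\ref{e}), (\ref{duh}), Lemma \ref{kernel}(3) and (\ref{moment}),
\[
e_k=\sum_{t<l-1}\rho_t^{-2-\beta}\Op_{\rho_t}r_k+\rho_{l-1}^{-2-\beta}\Op_{\rho_{l-1}}w.
\]
The operator in term $t$ lowers the level by $t+1$ and does not depend on $l$. The last term is bounded by $C\rho_{l-1}^{-1-\beta}$, by (\ref{zero}), and these bounds sum to at most $C\ell$.

Let $\kappa$ be the sum, over $k$ and $t<n$, of the total variation measures of the operators $\rho_t^{-2-\beta}\Op_{\rho_t}$. Its mass is at most $C\Lambda^{-\beta}$, which is at most $\frac14$ if $\Lambda_0$ is large. Also $\int|h|\,\kappa(dh)\le C\sum_{t<n}\rho_t^{-1-\beta}\le C\ell$. Since regrets are nonnegative, (\ref{Rh}) gives
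\[
\mathcal E(h)\le\int\mathcal R(h+h')\,\kappa(dh')+C\ell\le\tfrac14\big(\mathcal R(0)+2\mathcal E^*+2C_1|h|\big)+C\ell.
\]
Subtract $C_1|h|$ and take the supremum. This yields $\mathcal E(0)\le\mathcal E^*\le\frac12\mathcal R(0)+C\ell$, and so
\[
\mathcal R(0)+\mathcal E(0)\le3\big(\mathcal R(0)-\mathcal E(0)\big)+C\ell.
\]
Finally, $\mathcal R(0)-\mathcal E(0)\le E[w(\zeta_{m_1})-w(\zeta_{m_2})]$. \done

\noindent\textbf{Proof of Proposition \ref{clt}(1):} Apply Lemma \ref{drift} to a path that is optimal for $F'$, starts at $z$ and ends at level $0$. The left side is nonnegative, and $|w-F|\le C\Lambda\le C\ell$. Hence $F'(z)\le F(z)+C\ell$. Now exchange the two sets of arms. \done

The last lemma is a discrete form of the usual local-time estimate.

\begin{lemma}\label{mart}
Let $M_m$, $m_1\le m\le m_2$, be adapted, with $|M_m|\le H$ and drift $d_m$. Put $\delta=E|M_{m_2}|+E\sum|d_m|$.
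\begin{description}
\item[(1)] Let $I_m$ be random variables in $\{0,1\}$, let $\epsilon>0$, and put $\delta'=\delta\log(1+H/\epsilon)$. Then
\[
E\sum I_m|\Delta M_m|\le2\delta'+\Big(2\delta'\,E\sum I_m(\epsilon+|M_m|)\Big)^{1/2}.
\]
\item[(2)] If $E\sum_{m_1\le m\le m_2}M_m^2\le\alpha^2$, then
$E\sum|\Delta M_m|\le C\big(\delta\alpha\sqrt{m_2-m_1}\big)^{1/2}$.
\end{description}
\end{lemma}

\noindent\textbf{Proof:} Let $\Phi$ be even and convex, with $\Phi(0)=0$ and $\Phi''$ decreasing on $[0,\infty)$. Summing Taylor's formula over $m$ gives
\[
E\sum\Phi''(|M_m|+|\Delta M_m|)\,(\Delta M_m)^2\le2\delta\,\Phi'(H).
\]
For (1), take $\Phi''(x)=1/(\epsilon+|x|)$. By Cauchy--Schwarz, the left side $X$ of (1) satisfies $X^2\le2\delta'\big(E\sum I_m(\epsilon+|M_m|)+X\big)$, and the claim follows.

For (2), take $\Phi''(x)=\epsilon/(\epsilon+|x|)^2$, so that $\Phi'\le1$. Cauchy--Schwarz gives
\[
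\Big(E\sum|\Delta M_m|\Big)^2\le C\delta\big((m_2-m_1)\epsilon+\alpha^2/\epsilon\big).
\]
Minimize over $\epsilon$. \done

\noindent\textbf{Proof of Proposition \ref{clt}(2):} Let $\zeta_0,\dots,\zeta_n$ be an optimal path for $F'$ from $(n,0,0)$. For an arm $j$ and a function $g$, put
\[
[g]_j=E\sum_mI_{\{k_m=j\}}\,|g(\zeta_m)|,
\]
where the sum is over those $m<n$ whose level is high enough for $g(\zeta_m)$ to be defined. Summing the drift of $w(\zeta_m)$ gives
\[
F'(n,0,0)-F(n,0,0)\le C\Lambda+\sum_k[e_k]_k.
\]
By (\ref{e}) and the symmetry between the two sets of arms, it suffices to prove that
\begin{equation}
[\Gamma_kT_bw]_k\le C|b|^3\sqrt{\log n}\qquad\text{whenever $\sigma_k>0$ and $b\in\mathbb R$.} \label{goal}
\end{equation}

\noindent\textbf{Step 1: Bounds along the path.} By part (1), $E[w(\zeta_0)-w(\zeta_n)]\le C\log n$. Apply Lemma \ref{drift} to each shifted path, use (\ref{shift}), and integrate over the shift. We obtain
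\begin{equation}
[\Op_\rho r_j]_j+[\Op_\rho e_j]_j\le C(\rho+\log n). \label{R}
\end{equation}
If $\sigma_j>0$ and $\tau\ge\Lambda^4$, it follows that, for all real $b$,
\begin{equation}
[\Op_{\sqrt\tau}\,\partial^4A_j^\tau w]_j\le \frac C{\sqrt\tau},\qquad
[\Gamma_j(Y_b-1)\partial^3A_j^\tau w]_j\le\frac{C|b|}{\sqrt\tau}. \label{D}
\end{equation}
To see the first bound, expand $A_j^\tau w$ down to level $0$ by (\ref{duh}). By Lemma \ref{kernel}(1), term $t\ge\tau$ becomes $\rho_t^{-4}\Op_{\rho_t}r_j$. It contributes at most $C\rho_t^{-3}$, by (\ref{R}) and $\rho_t\ge\log n$. The final term at level $s\ge\tau$ is at most $C\rho_s^{-3}$ by (\ref{zero}), and a path visits each level once. Both sums are at most $C/\sqrt\tau$. The second bound follows in the same way from Lemma \ref{kernel}(2).

\medskip
\noindent\textbf{Step 2: Small scales.} From now on fix $k$ and $b$ as in (\ref{goal}). No constant will depend on $b$. Put
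\[
\tau_0=\lceil\max\{b^2,\Lambda^4\}\rceil,\qquad\rho=\sqrt{\tau_0}\ge\max\{|b|,\log n\}.
\]
Expand $w$ by (\ref{duh}) for $\tau_0$ steps, or down to level $0$ if that comes first. Lemma \ref{kernel}(3), (\ref{zero}) and (\ref{R}) give
\begin{equation}
[\Gamma_kT_bw]_k\le C\sum_{t<\tau_0}(\log n+\rho_t)\min\Big\{\frac{b^2}{\rho_t^2},\frac{|b|^3}{\rho_t^3}\Big\}+[\Gamma_kT_bA_k^{\tau_0}w]_k. \label{small}
\end{equation}
The terms with the factor $\log n$ total at most $C|b|^3(\log n)/\Lambda$. The terms with the factor $\rho_t$ total at most $Cb^2\rho\le C|b|^3$ if $b^2\ge\Lambda^4$, and at most $C|b|^3\log(2\Lambda)$ otherwise. So the sum is at most $C|b|^3\sqrt{\log n}$. It remains to bound the last term in (\ref{small}), and we may assume $\tau_0<n$.

\medskip
\noindent\textbf{Step 3: Reduction to the marginal value of time.} Define
\[
W=P_k^{\tau_0}w,\qquad D_{j,\tau}=(\Gamma_j^\tau-1)/\tau.
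\]
Taylor's formula gives $P_j-1=E\big[\xi_j^2\int_0^1(1-\vartheta)Y_{\vartheta\xi_j}d\vartheta\big]\partial^2$. Multiplying by $\sum_{t<\tau}P_j^t$ yields the first identity below; the second is (\ref{duh}):
\begin{equation}
P_j^\tau-1=\tfrac12\sigma_j^2\tau\,Q_{j,\tau}\partial^2,\qquad (1-A_j^\tau)w=\tau\,\Op_{\sqrt\tau}r_j. \label{PQ}
\end{equation}
Here $Q_{j,\tau}$ averages shifts in $y$ against a probability measure. It is $\Op_{\sqrt\tau}$ because $E|\xi_j|^3<\infty$. Since
\begin{equation}
\Gamma_j^\tau-1=\Gamma_j^\tau(1-P_j^\tau)-(1-A_j^\tau), \label{alg}
\end{equation}
we have
\begin{equation}
D_{j,\tau}w=-\tfrac12\sigma_j^2\,Q_{j,\tau}\Gamma_j^\tau\partial^2w+\Op_{\sqrt\tau}r_j. \label{heat}
\end{equation}

Next we express derivatives through increments along the path. For $\sigma_j>0$, let
\[
\gamma_j=\frac{\sgn\xi_j'-E\sgn\xi_j'}{E|\xi_j'|},\qquad N_j=E\Big[\gamma_j\xi_j'\int_0^1Y_{\vartheta\xi_j'}\,d\vartheta\Big].
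\]
The variable $\gamma_j$ is bounded and has mean zero. The operator $N_j$ is $\Op_1$ and has mass one, and $N_j\partial=E[\gamma_jY_{\xi_j'}]$. Consequently, on $\{k_m=j\}$,
\begin{equation}
|\Gamma_jN_j\partial g(\zeta_m)|\le C\,E\big[\,|g(\zeta_{m+1})-g(\zeta_m)|\ \big|\ \mathcal H_m\big]. \label{N}
\end{equation}

Let $g^*=\Gamma_k\partial^3A_k^{\tau_0}w$. Apply $\Gamma_kN_k\partial P_k^{\tau_0}$ to (\ref{heat}), with $j=k$ and $\tau=\tau_0$. By Lemma \ref{kernel}(1),
\[
\Gamma_kN_k\partial D_{k,\tau_0}W=-\tfrac12\sigma_k^2N_kQ_{k,\tau_0}\,g^*+\rho^{-1}\Op_\rho r_k.
\]
The measure of $N_kQ_{k,\tau_0}$ has mass one and first absolute moment at most $C\rho$. So $[(N_kQ_{k,\tau_0}-1)g^*]_k\le C$, by (\ref{D}). Together with (\ref{R}) and (\ref{N}), this gives $[g^*]_k\le C(1+\Sigma)$, where
\[
\Sigma=E\sum_{m<n-\tau_0}I_{\{k_m=k\}}|\Delta M^0_m|,\qquad M_m^0=D_{k,\tau_0}W(\zeta_m).
\]
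Also $\Gamma_kT_bA_k^{\tau_0}w=\frac12b^3\int_0^1(1-\vartheta)^2\,Y_{\vartheta b}\,g^*\,d\vartheta$, and $|b|\le\rho$. By (\ref{D}), the last term in (\ref{small}) is therefore at most $C|b|^3(1+\Sigma)$. It remains to prove that $\Sigma\le C\sqrt{\log n}$.

\medskip
\noindent\textbf{Step 4: Four estimates.} For $i\ge0$, put
\[
\tau_i=8^i\tau_0,\qquad S_i=16^i\tau_0,\qquad M_m^i=D_{k,\tau_i}W(\zeta_m).
\]
The process $M^i$ is defined at levels $n-m\ge\tau_i$. Let $d^i$ be its drift. Note that
\[
\rho/\tau_i=2^{-i}S_i^{-1/2},\qquad \tau_i/S_i=2^{-i}.
\]
Call $i$ \emph{regular} if $i\ge1$ and $2S_{i+1}\le n$. For such $i$, let $\alpha_i^2$ be the expected sum of $(M_m^i)^2$ over the levels in $[S_i/2,\,2S_{i+1}]$. We claim:
\begin{description}
\item[(a)] $|M_m^i|\le CS_i^{-1/2}$ at levels at least $\max\{\tau_i,S_i/2\}$.
\item[(b)] $E\sum_{m_1\le m<m_2}|d_m^i|\le C\big(2^{-i}S_i^{-1/2}+E|M^i_{m_1}|+E|M^i_{m_2}|\big)$ if $m_1\le m_2\le n-\tau_i$.
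\item[(c)] $[(D_{j,\tau_i}-D_{j,\tau_{i+1}})W]_j\le C\sqrt{\tau_i}$ for every arm $j$.
\item[(d)] $\sum_{i\text{ regular}}\alpha_i^2\le C$.
\end{description}

\noindent Proof of (a): Part (1), applied with normal arms as the second set, and Lemma \ref{normal} give $|F-v|\le C\log n$. By (\ref{v}), at level $s$,
\[
|D_{k,\tau}F|\le C\big(\tau^{-1}\log n+s^{-1/2}\big).
\]
The function $W$ is an average of shifts of $F$ in $y$, so it obeys the same bound. Now use $\log n\le\rho$.

\medskip
\noindent Proof of (b): Let $\Omega=E[W(\zeta_{m_1})-W(\zeta_{m_2})]$. Then $\Omega\le C\rho$, by (\ref{R}) and $|W-w|\le C\rho$. The corresponding difference for $\Gamma_k^{\tau_i}W$ is $\Omega+\tau_iE[M^i_{m_1}-M^i_{m_2}]$. Both $W$ and $\Gamma_k^{\tau_i}W$ are probability averages of shifts of $w$. Averaging Lemma \ref{drift} over these shifts and adding the two results gives
\[
\tau_i\,E\sum|d_m^i|\le6\Omega+3\tau_iE[M^i_{m_1}-M^i_{m_2}]+C\log n.
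\]

\noindent Proof of (c): Write $\tau=\tau_i$. The polynomial $8(q-1)-(q^8-1)$ is divisible by $(q-1)^2$. Hence
\[
D_{j,\tau}-D_{j,8\tau}=\tau^{-1}\Op_{\sqrt\tau}(\Gamma_j^\tau-1)^2.
\]
Square (\ref{alg}) and insert $1=A_j^\tau+(1-A_j^\tau)$ to obtain
\[
(\Gamma_j^\tau-1)^2=\Gamma_j^{2\tau}(1-P_j^\tau)^2A_j^\tau+\Op_{\sqrt\tau}(1-A_j^\tau).
\]
By (\ref{PQ}), at levels at least $9\tau$,
\[
(D_{j,\tau}-D_{j,8\tau})W=\sigma_j^4\tau\,\Op_{\sqrt\tau}\partial^4A_j^\tau w+\Op_{\sqrt\tau}r_j.
\]
These levels contribute at most $C\sqrt\tau$, by (\ref{R}) and (\ref{D}). Each of the $\tau$ levels in $[8\tau,9\tau)$ contributes at most $C/\sqrt\tau$, by (\ref{F}).

\medskip
\noindent Proof of (d): Let $\sigma_j>0$. Lemma \ref{kernel}(2) with $p=t=0$ gives $1-N_j=\Lambda^{-1}\Op_\Lambda$. The quantity $\int(1+|h|/\Lambda)|\nu|(dh)$ is submultiplicative under composition. So, if $\Lambda_0$ is large, the Neumann series provides an inverse $N_j^{-1}=\Op_\Lambda$. Define
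\[
g_j=-\tfrac12\sigma_j^2\,N_j^{-1}Q_{j,\tau_0}\Gamma_j^{\tau_0-1}\partial W.
\]
Then $|g_j|\le C$, since $|\partial W|\le1$. Lemma \ref{kernel}(1) gives $g_j=\rho^{-1}\Op_\rho w$. By (\ref{R}), the expected total absolute drift of $g_j(\zeta_m)$ is at most $C$. Telescoping $g_j(\zeta_m)^2$ therefore shows that
\[
E\sum_m\big(g_j(\zeta_{m+1})-g_j(\zeta_m)\big)^2\le C.
\]
On $\{k_m=j\}$, set $G_m=\Gamma_jN_j\partial g_j(\zeta_m)$ if $\sigma_j>0$, and $G_m=0$ if $\sigma_j=0$. By (\ref{N}), $E\sum G_m^2\le C$.

On the same event, (\ref{heat}) gives $D_{j,\tau_0}W(\zeta_m)=G_m+\Op_\rho r_j(\zeta_m)$. Also $|D_{k,\tau}W-D_{j,\tau}W|\le C\lambda$, because $W$ is $\lambda$-Lipschitz in $x$. Use (\ref{R}), and telescope (c) from $\tau_0$ to $\tau_i$. This yields
\[
|M_m^i|\le|G_m|+C\lambda+R_m^i,\qquad R_m^i\ge0,\qquad E\sum_mR_m^i\le C\sqrt{\tau_i}.
\]
At the levels that enter $\alpha_i$, (a) then gives
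\[
(M_m^i)^2\le C\big(G_m^2+\lambda^2+S_i^{-1/2}R_m^i\big).
\]
These ranges of levels have bounded overlap as $i$ varies. Hence
\[
\sum_i\alpha_i^2\le C\Big(E\sum_mG_m^2+n\lambda^2+\sum_i2^{-i/2}\Big)\le C.
\]

\noindent\textbf{Step 5: Conclusion.} Let block $i$ consist of those $m$ for which $\zeta_{m+1}$ has level in $[S_i,S_{i+1})$. On block $i$, write $M^0=M^i+\sum_{l<i}(M^l-M^{l+1})$. Then
\begin{equation}
\Sigma\le\sum_iE\sum_{m\in\text{block }i}|\Delta M^i_m|
+\sum_iE\sum_{m<n-S_{i+1}}I_{\{k_m=k\}}\,|\Delta(M^i-M^{i+1})_m|. \label{split}
\end{equation}

For the second sum, apply Lemma \ref{mart}(1) to $M^i-M^{i+1}$, with $\epsilon=1/n$. By (a) and (b), $H\le C$ and $\delta\le CS_i^{-1/2}$. By (c), term $i$ is at most
\[
CS_i^{-1/2}\log n+C\big(S_i^{-1/2}\sqrt{\tau_i}\,\log n\big)^{1/2}\le C4^{-i}+C2^{-i/4}\sqrt{\log n}.
\]
So the second sum is at most $C\sqrt{\log n}$.

For the first sum, let $i$ be regular. By the definition of $\alpha_i$, we can choose $m_1$ with level in $[S_{i+1},2S_{i+1}]$ and $m_2$ with level in $[S_i/2,S_i]$ such that
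\[
E|M^i_{m_1}|+E|M^i_{m_2}|\le C\alpha_iS_i^{-1/2}.
\]
On $[m_1,m_2]$, (b) gives $\delta\le C(\alpha_i+2^{-i})S_i^{-1/2}$. Lemma \ref{mart}(2) then bounds term $i$ by $C(\alpha_i+2^{-i})$.

At most three nonempty blocks are not regular. Each contributes at most $C$, by (a), (b) and Lemma \ref{mart}(2) applied to the block itself. There are at most $C\log n$ regular blocks, so (d) and Cauchy--Schwarz give $\sum\alpha_i\le C\sqrt{\log n}$. Both sums in (\ref{split}) are thus at most $C\sqrt{\log n}$, which proves (\ref{goal}). \done

\noindent\textbf{Proof of Theorem \ref{thm-rate}:} Apply Proposition \ref{clt} with normal arms as the second set, using part (1) if $\beta<1$ and part (2) if $\beta=1$. Lemma \ref{normal}, (\ref{F}) and (\ref{v}) give $\sqrt n\,|V_n-V|\le C\sqrt n\,\varepsilon_n$, which is (i). By Theorem 1(ii) and (iii) of CEZ, two sets of arms with the same $\mathcal A^{ext}$ have the same limiting value. So (ii) follows from (i). \done

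\subsection{Proof of Theorem \ref{thm-sharp}}

\noindent\textbf{Proof of (i):} We have $E\xi=0$, $E\xi^2=1$ and $E\xi^3=3/2$. Let $J=\lfloor\frac18\log_2n\rfloor$ and $u(x,y)=\varphi(y)$, where $\varphi(0)=0$ and
\[
\varphi'(y)=e^{-1/2}\operatorname{Im}\prod_{j=1}^J\big(1+iJ^{-1/2}\cos 4^jy\big).
\]
The product has modulus at most $(1+1/J)^{J/2}\le e^{1/2}$, so $|\varphi'|\le1$. The sums $\sum_j\epsilon_j4^j$ with $\epsilon_j\in\{0,\pm1\}$ are distinct. Hence $\varphi'$ has mean zero, so $\varphi$ is $2\pi$-periodic, and the Fourier coefficient of $\varphi'$ at each frequency $4^j$ is $e^{-1/2}/(2\sqrt J)$.

Both variances equal $1$. Suppressing $x$, we have $v(s,y)=Ef(y+B_s)$, and $|\partial^4v|\le Cs^{-3/2}$. For $s\ge1$, Taylor's formula gives
\[
Ev(s,y\pm\xi)-v(s+1,y)=\pm\tfrac14\partial^3v(s,y)+O(s^{-3/2}).
\]
For $s=0$ the left side is bounded. Let DM always choose the arm that makes the main term nonnegative, and let $y_m$ be her cumulative deviation after $m$ stages. Telescoping gives
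\[
\sqrt n\,(V_n-V)\ge\tfrac14\sum_{\sqrt n\le s\le n/8}E|\partial^3v(s,y_{n-s-1})|-C.
\]
If $g$ is $1$-Lipschitz, then $|Eg(y_m)-Eg(B_m)|\le C\log n$, by Proposition \ref{clt}(1) and Lemma \ref{normal} applied to $\pm g$. So replacing $y_{n-s-1}$ by $B_{n-s-1}$ costs at most $C\log n\sum_{s\ge\sqrt n}s^{-3/2}\le C$.

The density of $B_{n-s-1}/\sqrt n$ is at least $c$ on $[0,2\pi]$, and an $L^1$ norm dominates every Fourier coefficient. Hence, for each $\omega=4^j$ with $1\le j\le J$,
\[
E|\partial^3v(s,B_{n-s-1})|\ge c\int_0^{2\pi}|\partial^3v(s,\sqrt n\,y)|\,dy\ge\frac{c\,\omega^2}{n\sqrt J}\,e^{-s\omega^2/(2n)}.
\]
The $J$ ranges $n/\omega^2\le s\le2n/\omega^2$ are disjoint and lie in $[\sqrt n,n/8]$. Each contributes at least $c/\sqrt J$. Thus $\sqrt n\,(V_n-V)\ge c\sqrt J-C$, which proves the first assertion.

For the second, consider the Banach space of $2\pi$-periodic Lipschitz functions $\varphi$ with $\varphi(0)=0$. Since $V$ is linear in $\varphi$, each map $\varphi\mapsto(V_n-V)/\eta_n$ is continuous and sublinear. If their supremum were finite everywhere, Baire's theorem would make it bounded above on the unit ball. This contradicts the first assertion.

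\medskip
\noindent\textbf{Proof of (ii):} Let $X$ be symmetric, with $\Pr(|X|>t)=t^{-2-\beta'}$ for $t\ge1$, and let $\sigma^2$ be its variance. Since $\cos t-1+t^2/2\ge I_{\{|t|\ge3\}}$,
\[
E\cos(X/\sqrt n)\ge1-\sigma^2/(2n)+cn^{-1-\beta'/2}.
\]
The $n$th power of the left side is $V_n$, and $V=e^{-\sigma^2/2}$. The claim follows. \done

\subsection{Proof of Corollary \ref{cor}}

Apply Theorem \ref{thm-rate}(i) to the full set of arms and to arm $k$ alone. The two limits agree by hypothesis, which gives the upper bound.

For the lower bound, take the index $\varphi$ constructed above for horizon $n$. Both single-arm strategies have limiting utility $E\varphi(B_1)=V$. The Berry--Esseen bound for Lipschitz functions (Goldstein 2010) gives $|U_n(\theta^k)-V|\le E|\xi|^3/\sqrt n$. Combine this with Theorem \ref{thm-sharp}(i). \done

\section*{References}
\begin{description}
\item Chen, Z., L.~G. Epstein and G.~Zhang (2022). Approximate optimality and the risk/reward tradeoff in a class of bandit problems. arXiv:2210.08077.
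\item Fang, X., S.~Peng, Q.-M. Shao and Y.~Song (2019). Limit theorems with rate of convergence under sublinear expectations. \emph{Bernoulli} 25. arXiv:1711.10649.
\item Goldstein, L. (2010). Bounds on the constant in the mean central limit theorem. \emph{Ann. Probab.} 38, 1672--1689.
\item Huang, S. and G.~Liang (2019). A monotone scheme for G-equations with application to the explicit convergence rate of robust central limit theorem. arXiv:1904.07184.
\item Krylov, N.~V. (1980). \emph{Controlled Diffusion Processes}. Springer.
\item Krylov, N.~V. (2020). On Shige Peng's central limit theorem. \emph{Stochastic Process. Appl.} 130, 1426--1434.
\item Peng, S. (2019). \emph{Nonlinear Expectations and Stochastic Calculus under Uncertainty}. Springer.
\item R\"ollin, A. (2018). On quantitative bounds in the mean martingale central limit theorem. \emph{Statist. Probab. Lett.} 138. arXiv:1710.09115.
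\item Salem, R. and A.~Zygmund (1947). On a theorem of Banach. \emph{Proc. Nat. Acad. Sci. USA} 33, 293--295.
\item Song, Y. (2020). Normal approximation by Stein's method under sublinear expectations. \emph{Stochastic Process. Appl.} 130, 2838--2850.
\item Song, Y. (2026). A Berry--Esseen bound of order $(1+\log n)/\sqrt n$ for Peng's central limit theorem. arXiv:2610.15419.
\end{description}

\end{document}
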